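# Abelian codes whose lengths have bounded prime divisors are asymptotically bad

Claude

*Autonomous unpublished manuscript*

*Abstract*—We prove that the ideals of $\mathbb F_qP$, where $P$ runs through the abelian $p$-groups and $p$ is the characteristic, are asymptotically bad. This extends Kasami's theorem from affine-invariant codes to all translation-invariant linear codes. We deduce that abelian codes whose lengths have bounded prime divisors are asymptotically bad, with no assumption of semisimplicity. We also show that any good family of abelian codes would yield cyclic codes of length $r$ with linear distance and dimension $\Omega(r/\log\log r)$.

## I. Introduction

A class of codes over a fixed field is asymptotically good if it contains arbitrarily long codes whose rates and relative distances are bounded away from zero, and it is bad otherwise. Whether cyclic codes are good has been open since [1], and the same question is open for abelian codes (see the survey [10]). By contrast, quasi-cyclic codes of index 2 [14] and general group codes [2], [6] are good.

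Several negative results are known. Lin and Weldon [15] proved that BCH codes are bad, and Kasami [13] extended this to affine-invariant codes. Berman [4] proved that semisimple cyclic codes are bad when their lengths have bounded prime divisors, and further bad classes of cyclic codes appear in [16]. Castagnoli, Massey, Schoeller and von Seemann [8] reduced repeated-root cyclic codes to semisimple ones. Abelian groups whose Sylow $p$-subgroup is cyclic, $p$ being the characteristic, are treated in [12].

In all these cases a code is determined by a defining set, possibly with multiplicities. For semisimple abelian codes the defining set even determines an explicit information set, as Bernal and Simón [5] showed, following Imai [11]. General ideals have no such description once the Sylow $p$-subgroup is non-cyclic. The ideals of $\mathbb F_2[\mathbb Z_2^m]$, for example, include the Reed–Muller codes [3] and the extended primitive BCH codes, but their number is doubly exponential in $m$. To our knowledge it was not known whether they are good.

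In this paper we show that they are not. We prove the following over any finite field $\mathbb F_q$ of characteristic $p$.

1. An ideal of fixed positive rate in the group algebra of an abelian $p$-group of large order $n$ has minimum distance at most $n\exp(-c\sqrt{\ln\ln n})$ (Theorem 12).
2. If $\mathbb Z_p^m$ acts freely on the positions of a linear code of fixed positive rate and relative distance, preserving the code, then it has at least $m^{\Omega(1)}$ orbits (Corollary 11). This is sharp up to the exponent.
3. Abelian codes whose lengths have bounded prime divisors are bad (Theorem 15).
4. Abelian codes are asymptotically no better than semisimple abelian codes. Up to a factor $O(\log\log r)$ in the rate, they are no better than cyclic codes of length $r$ (Theorem 16).

We do not decide whether cyclic codes are good.

All four statements rest on one theorem about translation-invariant additive codes. In the absence of a defining set, we construct a quotient of the group on which many check equations act on separate blocks of variables, and then we count leading terms. Counting leading terms is a standard way to locate check positions (see [18]). Building a subspace inside a variety one vector at a time is also classical (see [7]). The new step is the adaptive choice of blocks and checks, together with a grading that separates them.

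Section II fixes the notation. Section III constructs the checks, and Section IV gives examples. Section V proves the main theorem, and Section VI applies it to abelian codes.

## II. Preliminaries

Throughout, $p$ is a prime, $\mathbb F=\mathbb F_q$ has characteristic $p$, and $W$ is an $\mathbb F_p$-vector space of finite dimension $s\ge1$. The numbers $R$ and $\delta$ lie in $(0,1]$.

Let $G$ be a finite group. A *$G$-code over $W$* is a nonzero $\mathbb F_p$-subspace $\mathcal C$ of the space $W^G$ of functions $G\to W$ that is invariant under left translations. Its rate and relative distance are

$$\rho(\mathcal C)=\frac{\dim_{\mathbb F_p}\mathcal C}{s|G|},\qquad \delta(\mathcal C)=\min_{0\ne f\in\mathcal C}\frac{|\operatorname{supp}f|}{|G|}.$$

A *check* is an $\mathbb F_p$-linear map $W^G\to\mathbb F_p$ vanishing on $\mathcal C$. The nonzero left ideals of $\mathbb FG$ are the $\mathbb F$-linear $G$-codes over $W=\mathbb F$. They are called *abelian codes* when $G$ is abelian. Extending the ground field of a linear code changes neither its rate nor its distance.

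The following standard fact lets us pass to quotients.

**Lemma 1.** *Let $\mathcal C$ be a $G$-code and $V$ a normal $p$-subgroup of $G$. The words fixed by $V$ form a $G/V$-code $\mathcal C^V$ with $\rho(\mathcal C^V)\ge\rho(\mathcal C)$ and $\delta(\mathcal C^V)\ge\delta(\mathcal C)$.*

*Proof:* Choose a linear projection $\pi:\mathcal C\to\mathcal C^V$. The kernel of $f\mapsto(\pi(a\cdot f))_{a\in V}$ is $V$-invariant and has no nonzero fixed vector. Since $V$ is a $p$-group, this kernel is zero. Hence $\dim\mathcal C\le|V|\dim\mathcal C^V$. A fixed word has the same relative weight on $G$ and on $G/V$. ∎

Now let $G=\mathbb F_p^m$ and let $G^*$ be its space of linear forms. For a subspace $\Lambda\le G^*$, we write $P_j(\Lambda)$ for the span of the functions that are products of at most $j$ elements of $\Lambda$. Thus $P_0(\Lambda)=\mathbb F_p$, and we set $P_{-1}(\Lambda)=0$.

Fix a basis of $\Lambda$, whose elements we call variables, and let $V$ be their common kernel. A monomial is *reduced* if all its exponents are less than $p$. The reduced monomials of degree at most $j$ span $P_j(\Lambda)$. Every $V$-invariant function $G\to W$ is uniquely a sum $\sum_\nu\nu u_\nu$ over reduced monomials, with $u_\nu\in W$.

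For a variable $x$, let $\Delta_x$ be the operator $f\mapsto f|_{x\to x+1}-f$. The substitution is a translation, so $\Delta_x$ preserves $\mathcal C^V$. For a reduced monomial $\alpha=\prod x^{a_x}$ put $\Delta^\alpha=\prod\Delta_x^{a_x}$. If $\nu$ is reduced, then $\Delta^\alpha\nu=0$ unless $\alpha$ divides $\nu$, in which case

$$\Delta^\alpha\nu=c\,\nu/\alpha+(\text{a combination of proper divisors of }\nu/\alpha),\qquad c\in\mathbb F_p^*. \tag{1}$$

We shall use Chevalley's theorem [9]: homogeneous polynomials of positive degree over $\mathbb F_p$ have a common nonzero root if the number of variables exceeds the sum of their degrees.

## III. Construction of separated checks

In this section $G=\mathbb F_p^m$, $\mathcal C$ is a $G$-code over $W$, and $d,K$ are positive integers.

**Definition 2.** *A system is a pair $\mathcal T=(E,\mathcal B)$, where $E\le G^*$ and $\mathcal B$ is a set of checks. It has size at most $t$ if $\dim E\le dt$ and $|\mathcal B|\le t$. A subspace $\Lambda\le G^*$ is $\mathcal T$-admissible if $\Lambda\cap E=0$ and*

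$$g(\lambda_1\cdots\lambda_k\,w)=0$$

*whenever $g\in\mathcal B$, $w\in W$, $1\le k\le d$, $\lambda_1\in\Lambda$ and $\lambda_2,\dots,\lambda_k\in E+\Lambda$.*

Subspaces of admissible spaces are admissible. We say that $(E',\mathcal B')$ *extends* $(E,\mathcal B)$ if $E\subseteq E'$ and $\mathcal B\subseteq\mathcal B'$. A space that is admissible for an extension of $\mathcal T$ is admissible for $\mathcal T$.

**Lemma 3.** *If $\Lambda$ is $(E,\mathcal B)$-admissible and $\Lambda'$ is $(E+\Lambda,\mathcal B)$-admissible, then the sum $\Lambda+\Lambda'$ is direct and $(E,\mathcal B)$-admissible.*

*Proof:* The sum $E+\Lambda+\Lambda'$ is direct. Expand a product of the required kind multilinearly. Each resulting product has all its factors in $E\cup\Lambda\cup\Lambda'$ and its first factor in $\Lambda\cup\Lambda'$. If some factor lies in $\Lambda'$, use the admissibility of $\Lambda'$. Otherwise use that of $\Lambda$. ∎

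**Lemma 4.** *If $\mathcal T$ has size at most $t$ and $m\ge s(2d(t+1))^d$, then there is a $\mathcal T$-admissible space of dimension $d$.*

*Proof:* Write $\mathcal T=(E,\mathcal B)$ and $M=2d(t+1)$. Let $\Lambda$ be admissible of dimension less than $d$, and put $E'=E+\Lambda$ and $e=\dim E'\le M/2-1$. By Lemma 3 it suffices to find an $(E',\mathcal B)$-admissible line.

We look for a nonzero $\lambda$ in a fixed complement of $E'$ satisfying all the equations $g(\lambda^i\beta w)=0$. Here $g\in\mathcal B$, $w$ runs through a basis of $W$, $1\le i\le d$, and $\beta$ is a monomial of degree at most $d-i$ in a basis of $E'$. Each equation is homogeneous of degree $i$ in the coordinates of $\lambda$. There are at most $(e+2)^{d-1}\le M^{d-1}$ pairs $(i,\beta)$, so the degrees add up to at most $dstM^{d-1}<sM^d/2$. The number of variables is $m-e>sM^d/2$, so Chevalley's theorem gives $\lambda$. ∎

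For the rest of this section we make two assumptions:

$$m\ge s\,(6s^2d^2K)^d, \tag{2}$$

$$P_d(\Lambda)w\not\subseteq\mathcal C\quad\text{for all }0\ne w\in W\text{ and all }\Lambda\le G^*\text{ of dimension }d. \tag{3}$$

Put $N=sK$. Every system below has size at most $(sd+1)N$. Since $(sd+1)N+1\le3s^2dK$, Lemma 4 applies to all of them.

For a system $\mathcal T$ and $-1\le j\le d$, define

$$W_j(\mathcal T)=\{w\in W\mid P_j(\Lambda)w\subseteq\mathcal C\text{ for every }\mathcal T\text{-admissible }\Lambda\text{ of dimension }d\}.$$

By Lemma 4 and (3), these subspaces form a chain

$$W=W_{-1}(\mathcal T)\supseteq W_0(\mathcal T)\supseteq\cdots\supseteq W_d(\mathcal T)=0.$$

Each member of the chain can only grow when $\mathcal T$ is extended.

We first make the chain stable. Start with $(0,\emptyset)$ and $t=0$. If the current system has an extension of size at most $t+N$ with a different chain, pass to that extension and replace $t$ by $t+N$. Each such step increases $\sum_{j=0}^{d-1}\dim W_j$, so there are at most $sd$ steps. We obtain a number $t_0\le sdN$ and a system $\mathcal T_0$ of size at most $t_0$, all of whose extensions of size at most $t_0+N$ have the same chain as $\mathcal T_0$.

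Denote this chain by $(W_j)$, and choose complements

$$W_{j-1}=U_j\oplus W_j\qquad(0\le j\le d).$$

Then $W=U_0\oplus\cdots\oplus U_d$.

Next we divide the indices $1,\dots,N$ into consecutive *batches*. For $j=0,1,\dots,d$, in this order, we take $K$ batches of $\dim U_j$ indices each, and we say that these indices have *type* $j$. If $j_b$ denotes the type of $b$, then

$$j_1\le j_2\le\cdots\le j_N .$$

For $b=1,\dots,N$ we now define a space $\Lambda_b$, a monomial $\mu_b$, a check $g_b$, a linear form $v_b$ on $U_{j_b}$ and a system $\mathcal T_b=(E_b,\mathcal B_b)$. Suppose that this has been done for the indices before $b$, and put $j=j_b$.

- Choose $0\ne w\in U_j$ annihilated by the forms $v_a$ already defined in the batch of $b$. There are fewer than $\dim U_j$ such forms, so this is possible.
- By stability, $w\in W_{j-1}(\mathcal T_{b-1})\setminus W_j(\mathcal T_{b-1})$. Hence some $\mathcal T_{b-1}$-admissible space $\Lambda_b$ of dimension $d$ satisfies $P_{j-1}(\Lambda_b)w\subseteq\mathcal C$ and $P_j(\Lambda_b)w\not\subseteq\mathcal C$. Fix a basis of $\Lambda_b$ and call it the *$b$-th block* of variables.
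- Choose a reduced monomial $\mu_b$ of degree $j$ in this block with $\mu_bw\notin\mathcal C$, and a check $g_b$ with $g_b(\mu_bw)\ne0$.
- Put $v_b(u)=g_b(\mu_bu)$ for $u\in U_j$, and $\mathcal T_b=(E_{b-1}+\Lambda_b,\ \mathcal B_{b-1}\cup\{g_b\})$.

The construction has three properties.

**(A)** *The forms $v_b$ of any batch of type $j$ are a basis of the dual of $U_j$.* Indeed, each of them is nonzero on a vector annihilated by its predecessors in the batch.

**(B)** *For $0\le b<N$, the sum $\Lambda_{b+1}+\cdots+\Lambda_N$ is direct and $\mathcal T_b$-admissible.* This follows from Lemma 3 by descending induction on $b$.

**(C)** *If $\Lambda=\Lambda_1\oplus\cdots\oplus\Lambda_N$, then $P_{h-1}(\Lambda)u\subseteq\mathcal C$ for all $u\in U_h$.* Indeed, any $h-1$ elements of $\Lambda$ lie in a $d$-dimensional subspace of $\Lambda$. That subspace is $\mathcal T_0$-admissible by (B), and $u\in W_{h-1}$.

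## IV. Examples

The first two examples illustrate admissibility. In both of them $p=2$, $W=\mathbb F_2$, and $\Delta_i$ is the difference operator of the coordinate $x_i$.

**Example 5.** Let $m$ be even, $d=2$ and

$$\nabla=\Delta_1\Delta_2+\Delta_3\Delta_4+\cdots+\Delta_{m-1}\Delta_m .$$

Since $\nabla^2=0$, the code $\mathcal C=\ker\nabla$ has rate at least $1/2$. It does not contain $x_1x_2$, so $W_2(0,\emptyset)=0$.

Consider the check $g(f)=(\nabla f)(0)$. For linear forms $\lambda,\lambda'$, the function $\nabla(\lambda\lambda')$ is constant and equal to their standard symplectic product. The $(0,\{g\})$-admissible spaces are therefore the totally isotropic ones, and $W_2(0,\{g\})=W$. Adding one check has enlarged the chain and produced words of relative weight $1/4$ when $m\ge4$.

The next example shows that linear independence of the blocks would not be enough.

**Example 6.** The code $\mathcal C=\ker\Delta_1$ has rate $1/2$. The $m$ forms $x_1,x_1+x_2,\dots,x_1+x_m$ are independent, and none of them belongs to $\mathcal C$. They do not force a small rate, because they all violate the same check $f\mapsto(\Delta_1f)(0)$. Once that check belongs to the system, admissibility excludes all of them.

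The last example shows what an upper bound must allow.

**Example 7.** Identify $G$ with $\mathbb F_{p^m}$, put $n=p^m$ and let $R<1$.

a) The polynomials of degree less than $Rn$ give a Reed–Solomon code. It is a $G$-code with $s=m$, rate at least $R$ and relative distance at least $1-R$. Concatenating it with a good linear inner code gives good $\mathbb F_p$-linear codes on which $G$ acts freely with $O(m)$ orbits.

b) Let $t=\lfloor(1-R)n/m\rfloor$. The functions $f:G\to\mathbb F_p$ with $\sum_xf(x)x^i=0$ for $0\le i<t$ form an extended BCH code. It is a $G$-code with $s=1$, rate at least $R$ and relative distance at least $(1-R)/m$.

c) Additivity cannot be dropped, since good nonlinear affine-invariant codes exist [17].

## V. Main theorem

We keep assumptions (2) and (3) and the objects constructed in Section III, and we show that they force a small rate. Let $V$ be the common kernel of $\Lambda=\Lambda_1\oplus\cdots\oplus\Lambda_N$. The words of $\mathcal C^V$ are reduced polynomials in the $dN$ block variables, with coefficients in $W$.

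Put $L=2d(d+1)+1$. Choose real numbers $1>\varepsilon_1>\cdots>\varepsilon_N>0$ such that $1,\varepsilon_1,\dots,\varepsilon_N$ are linearly independent over $\mathbb Q$. We give each variable of the $b$-th block the positive *height* $L-2j_b+\varepsilon_b$, and we extend heights additively to monomials.

A *term* is a product $\nu u$, where $\nu$ is a reduced monomial and $0\ne u\in U_h$ for some $h$. Its height is

$$\operatorname{ht}(\nu u)=\operatorname{ht}(\nu)+h^2-Lh .$$

Two terms of equal height have the same degree in each block, by the choice of the $\varepsilon_b$. They then have the same $h$, because $L>2d$. For $0\ne u\in U_{j_b}$, the term $\mu_bu$ has height

$$\eta_b=-j_b^2+j_b\varepsilon_b\le0 .$$

**Lemma 8.** *The check $g_b$ vanishes on every term of height less than $\eta_b$.*

*Proof:* Let $\nu u$ be such a term, with $u\in U_h$ and $\deg\nu=k$. If $k<h$, then $\nu u\in\mathcal C$ by (C), and we are done. If $k>h$, then

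$$\operatorname{ht}(\nu u)\ge(L-2d)(h+1)+h^2-Lh\ge L-2d(d+1)>0,$$

contrary to the hypothesis. So we may assume that $k=h\le d$.

Suppose that all the variables of $\nu$ belong to blocks $a\le b$, and put $j=j_b$. For these blocks $j_a\le j$ and $\varepsilon_a\ge\varepsilon_b$. Hence

$$\operatorname{ht}(\nu u)\ge h^2-2jh+h\varepsilon_b=\eta_b+(h-j)^2+(h-j)\varepsilon_b\ge\eta_b,$$

because $h-j$ is an integer and $0<\varepsilon_b<1$. This also contradicts the hypothesis.

Thus $\nu$ has a factor in $\Lambda_{b+1}+\cdots+\Lambda_N$. This space is $\mathcal T_b$-admissible by (B). Since $g_b\in\mathcal B_b$, the space $E_b$ contains $\Lambda_1,\dots,\Lambda_b$, and $k\le d$, we get $g_b(\nu u)=0$. ∎

Every nonzero $f\in\mathcal C^V$ is a sum of terms, at most one for each pair $(\nu,h)$. Its *initial form* is the sum of those of greatest height. We say that the index $b$ is *full* in a reduced monomial $\nu$ if every variable of the $b$-th block has exponent $p-1$ in $\nu$.

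**Lemma 9.** *Let $\sum_\nu\nu u_\nu$, with all $u_\nu\in U_h$, be the initial form of a word $f\in\mathcal C^V$. If $b$ has type $h$ and is full in $\nu_0$, then $v_b(u_{\nu_0})=0$.*

*Proof:* We may assume that $u=u_{\nu_0}\ne0$. As $b$ is full, $\mu_b$ divides $\nu_0$. Put $\alpha=\nu_0/\mu_b$.

Any monomial $\nu$ occurring in the initial form has the same degree as $\nu_0$ in every block. In particular, $b$ is full in $\nu$. If $\alpha$ divides $\nu$, then $\nu$ also agrees with $\nu_0$ in the other blocks, so $\nu=\nu_0$.

Since all variables have positive height, (1) now gives

$$\Delta^\alpha f=c\,\mu_bu+(\text{terms of height less than }\eta_b),\qquad c\ne0 .$$

The left side is a codeword. Applying $g_b$ and using Lemma 8, we obtain $0=c\,g_b(\mu_bu)=c\,v_b(u)$. ∎

We can now prove the main theorem. Write

$$m_0(s,d,R)=s\left(6s^2d^2p^d\ln(e/R)\right)^d .$$

**Theorem 10.** *Let $\mathcal C$ be an $\mathbb F_p^m$-code of rate at least $R$ over a space $W$ of dimension $s$, and let $d\ge1$. If $m\ge m_0(s,d,R)$, then there are $0\ne w\in W$ and a $d$-dimensional space $\Lambda$ of linear forms such that $P_d(\Lambda)w\subseteq\mathcal C$. In particular,*

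$$\delta(\mathcal C)\le(1-1/p)^d .$$

*Proof:* Put $\theta=p^{-d}$ and $K=\lfloor p^d\ln(1/R)\rfloor+1$. Then $K\le p^d\ln(e/R)$, so (2) holds, and $(1-\theta)^K<R$. Suppose that the first assertion fails. Then (3) holds as well, and the preceding construction applies.

For a reduced monomial $\nu$ and $0\le h\le d$, let $Y_h(\nu)\le U_h$ be the common kernel of the forms $v_b$ such that $b$ has type $h$ and is full in $\nu$. Filtering $\mathcal C^V$ by height shows that its initial forms span a space of dimension $\dim\mathcal C^V$. Lemma 9 therefore gives

$$\dim\mathcal C^V\le\sum_\nu\sum_{h=0}^d\dim Y_h(\nu). \tag{4}$$

Choose $\nu$ uniformly among the $p^{dN}$ reduced monomials. The indices are then full independently, each with probability $\theta$.

Examine the $K$ batches of type $h$ one after another, and let $Y\le U_h$ be the common kernel obtained before a given batch. By (A), some $\dim Y$ forms of this batch restrict to a basis of the dual of $Y$. Each of them whose index is full lowers the dimension by one. So the conditional expectation of the dimension after the batch is at most $(1-\theta)\dim Y$. It follows that

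$$\mathbb E\,\dim Y_h(\nu)\le(1-\theta)^K\dim U_h .$$

By (4), $\rho(\mathcal C^V)\le(1-\theta)^K<R$. This contradicts Lemma 1 and proves the first assertion.

If $\lambda_1,\dots,\lambda_d$ is a basis of the space so obtained, then $\lambda_1\cdots\lambda_dw$ is a codeword of relative weight $(1-1/p)^d$. ∎

From now on we write $q=p^\kappa$ and

$$d(\delta)=\lfloor p\ln(1/\delta)\rfloor+1,$$

so that $(1-1/p)^{d(\delta)}<\delta$.

**Corollary 11.** *Let $\mathcal C$ be an $\mathbb F$-linear code of rate at least $R$ and relative distance at least $\delta$. Let $P$ be a $p$-group of permutation automorphisms of $\mathcal C$ that acts freely on the positions with $t$ orbits, and let $m$ be the least number of generators of $P$. Then $m<m_0(\kappa t,d(\delta),R)$. Consequently*

$$\kappa t\ge c\,m^{1/(2d(\delta)+1)}$$

*for some $c=c(p,R,\delta)>0$.*

*Proof:* Regard $\mathcal C$ as a $P$-code over $W=\mathbb F^t$. This preserves the rate and does not decrease the relative distance. The quotient of $P$ by its Frattini subgroup is $\mathbb F_p^m$. Apply Lemma 1 and Theorem 10. ∎

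By Example 7(a), the exponent of $m$ cannot be replaced by any number greater than 1.

## VI. Applications to the asymptotics of abelian codes

We begin with $p$-groups, which need not be abelian. We denote the commutator subgroup of $P$ by $P'$.

**Theorem 12.** *Let $P$ be a finite $p$-group such that $\mathbb FP$ has a left ideal of rate at least $R$ and relative distance at least $\delta$. Then*

$$|P/P'|\le\left(\frac p{R\delta}\right)^{m_0(\kappa,\,d(\delta),\,R)}. \tag{5}$$

*In particular, the following hold for every nonzero ideal $\mathcal C$ of $\mathbb FP$ when $P$ is abelian of sufficiently large order $n$.*

*a) If $\rho(\mathcal C)\ge R$, then $\delta(\mathcal C)\le\exp(-c_1\sqrt{\ln\ln n})$.*

*b) If $\delta(\mathcal C)\ge\delta$, then $\rho(\mathcal C)\le\exp(-(\ln n)^{c_2})$.*

*The positive constants and the thresholds for $n$ depend only on $q,R$ in a), and only on $q,\delta$ in b).*

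*Proof:* Let $r$ be the exponent of $P/P'$. Then $P$ has a cyclic quotient of order $r$. By Lemma 1 there is a cyclic code of length $r$, dimension $k\ge Rr$ and relative distance at least $\delta$. Since $X^r-1=(X-1)^r$, this code is generated by $(X-1)^{r-k}$.

Choose $a$ with $p^a\le k<p^{a+1}$. The code contains

$$(X-1)^{r-p^a}=\frac{X^r-1}{X^{p^a}-1},$$

whose relative weight is $p^{-a}<p/(Rr)$. Hence $r<p/(R\delta)$. By Corollary 11, $P/P'$ is generated by fewer than $m_0(\kappa,d(\delta),R)$ elements. This proves (5).

For fixed $q$ and $R$, inequality (5) with $\delta=\delta(\mathcal C)$ gives $\ln\ln n=O(d(\delta)^2)$, which proves a). For fixed $q$ and $\delta$, inequality (5) with $R=\rho(\mathcal C)$ gives $\ln n=O\big((\ln(e/R))^{d(\delta)+1}\big)$, which proves b). ∎

By Example 7(b), the bound in a) cannot be lowered below order $1/\ln n$.

We turn to semisimple codes. Let $H$ be an abelian group of order prime to $p$, and let $\widehat H$ be its group of characters with values in an algebraic closure of $\mathbb F$. Over that closure, an ideal $\mathcal C$ of $\mathbb FH$ is spanned by a set $S\subseteq\widehat H$ closed under $\chi\mapsto\chi^q$. Up to inversion, $S$ is the complement of the defining set, and $|S|=\rho(\mathcal C)|H|$.

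In the next two lemmas we assume that $\rho(\mathcal C)\ge R$ and $\delta(\mathcal C)\ge\delta$. The first uses the cube argument of [19], and the second follows the idea of [4].

**Lemma 13.** *Let $\ell\ne p$ be a prime, let $k$ be the $\ell$-rank of $H$, and put $j=\lfloor\ell\ln(1/\delta)\rfloor+1$. Then $\ell^{k-j}<(2/R)^{2^j}$.*

*Proof:* Suppose not. Let $B\cong\mathbb Z_\ell^k$ be the subgroup of characters whose order divides $\ell$. For some $\chi_0$, the set $A_0=B\cap\chi_0^{-1}S$ has at least $R\ell^k$ elements. We construct independent $\chi_1,\dots,\chi_j\in B$ such that the sets $A_i=A_{i-1}\cap\chi_i^{-1}A_{i-1}$ satisfy

$$|A_i|\ge2(R/2)^{2^i}\ell^k .$$

Assume this for some $i<j$. Then $|A_i|\ge2\ell^i$, so at least $|A_i|^2/2$ ordered pairs of elements of $A_i$ have their quotient outside $\langle\chi_1,\dots,\chi_i\rangle$. One such quotient $\chi_{i+1}$ occurs at least $|A_i|^2/(2\ell^k)$ times. This gives the bound for $A_{i+1}$.

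Take $\psi\in\chi_0A_j$. Every character in the expansion of $\psi\prod_{i=1}^j(1-\chi_i)$ lies in $S$, so this function belongs to the extended code. The $\chi_i$ are independent, so its relative weight is $(1-1/\ell)^j<\delta$, a contradiction. ∎

**Lemma 14.** *If all the prime divisors of $|H|$ are at most $y$, then $|H|$ is bounded in terms of $q,y,R,\delta$.*

*Proof:* Fix a power $Q>1$ of $q$ such that $\ell^2$ divides $Q-1$ for every prime $\ell\le y$ other than $p$. For these primes, the $\ell$-adic valuation of $Q^i-1$ is the sum of those of $Q-1$ and $i$.

Let $\chi\in S$ have order $r$, and put $r_0=\gcd(r,Q-1)$. By the preceding remark, $Q$ has order $r/r_0$ modulo $r$. Its powers are therefore all the residues congruent to 1 modulo $r_0$, and $S$ contains the coset $\chi\langle\chi^{r_0}\rangle$.

The sum of the characters in this coset has support $\ker\chi^{r_0}$, so it has relative weight $r_0/r$. Thus $r\le z$, where $z=\lfloor Q/\delta\rfloor$.

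By Lemma 13, $\widehat H$ is generated by a number $k$ of elements that is bounded in terms of $y,R,\delta$. Every element of $S$ has order dividing $z!$, so $R|H|\le|S|\le(z!)^k$. ∎

**Theorem 15.** *For all $q,y,R,\delta$ there is an $n_0$ with the following property. Every abelian code over $\mathbb F_q$ of length $n>n_0$, rate at least $R$ and relative distance at least $\delta$ has a prime divisor of $n$ greater than $y$. In other words, abelian codes whose lengths have bounded prime divisors are asymptotically bad.*

*Proof:* Let $\mathcal C$ be an ideal of $\mathbb FG$ with this rate and distance, and suppose that no prime divisor of $|G|$ exceeds $y$. Write $G=H\times P$, where $P$ is the Sylow $p$-subgroup. Lemmas 1 and 14, applied to $\mathcal C^P$, bound $|H|$.

Let $\mathbb F'$ be the field generated over $\mathbb F$ by the $|H|$-th roots of unity. Its size is bounded too. Over $\mathbb F'$ the code decomposes as

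$$\bigoplus_{\chi\in\widehat H}\chi\otimes\mathcal C_\chi,$$

where each $\mathcal C_\chi$ is an ideal of $\mathbb F'P$. Some $\mathcal C_\chi$ has rate at least $R$. Since $\chi$ has no zeros, $\delta(\mathcal C_\chi)\ge\delta$. Theorem 12 over $\mathbb F'$ now bounds $|P|$. ∎

Finally we compare arbitrary abelian codes with semisimple and cyclic ones. We denote Euler's function by $\varphi$.

**Theorem 16.** *Suppose that there are abelian codes over $\mathbb F$ of lengths $n_i\to\infty$, with rates at least $R$ and relative distances at least $\delta$. Then the following codes exist over $\mathbb F$.*

*a) Semisimple abelian codes with lengths tending to infinity, rates at least $R$ and relative distances at least $\delta$.*

*b) Cyclic codes of lengths $r_i\to\infty$, where $r_i\mid n_i$ and $p\nmid r_i$, with dimensions at least $(R-o(1))\varphi(r_i)$ and relative distances at least $\delta$.*

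*Proof:* By Theorem 15, the largest prime divisor $\ell$ of $n_i$ tends to infinity. Fix a large $i$, so that $\ell\ne p$ and $1/\ell<R$. Let $\mathcal C$ be the $i$-th code, and write its group as $H\times P$ as before. Then $|H|\ge\ell$, and the codes $\mathcal C^P$ prove a) by Lemma 1.

Let $S\subseteq\widehat H$ be the set of characters of $\mathcal C^P$. The characters of order prime to $\ell$ form a subgroup of index at least $\ell$. So $S$ contains at least $(R-1/\ell)|H|$ characters of order divisible by $\ell$.

Partition the characters of order divisible by $\ell$ according to the cyclic subgroup they generate. By averaging, there is a character $\chi$, of order $r\ge\ell$, such that at least $(R-1/\ell)\varphi(r)$ generators of $\langle\chi\rangle$ belong to $S$.

The words of $\mathcal C^P$ that are constant on the cosets of $\ker\chi$ form a cyclic code over $\mathbb F$ of length $r$. Its dimension is $|S\cap\langle\chi\rangle|$ and its relative distance is at least $\delta$. This proves b). ∎

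Since $\varphi(r)=\Omega(r/\log\log r)$, the codes in b) have rate $\Omega(1/\log\log r_i)$. Moreover $\varphi(r_i)/r_i\ge\varphi(n_i)/n_i$, and the latter is at least $2^{-k}$ when $n_i$ has at most $k$ distinct prime divisors. This gives our last result.

**Corollary 17.** *Fix $k$, and consider the lengths with at most $k$ distinct prime divisors. The abelian codes over $\mathbb F$ of these lengths are asymptotically good if and only if the cyclic codes over $\mathbb F$ of these lengths are.*
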